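\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I_2}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\bi}{\mathbf i}
\newcommand{\KK}{K_2^{\mathrm{top}}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newenvironment{stmt}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Ramification and reciprocity]{A short proof of Zhukov's theorem
on ramification and reciprocity in two-dimensional local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $L/K$ be a finite abelian extension of local fields with quasi-finite
residue fields. The reciprocity map takes the $i$th group of units of $K$
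onto the $i$th upper ramification subgroup of $\Gal(L/K)$, see
\cite[Ch.~XV]{S}. When $K$ is a two-dimensional local field, $K^*$ is
replaced by $\KK K$, and the same statement for the filtrations given by the
valuation is false \cite{L}.

Zhukov \cite{Z} (see also \cite[\S17]{HLF}) recovered it in characteristic $p$
by changing both filtrations. Using a subfield of constants $k\subset K$, he
defined subgroups $\Gal(L/K)^\alpha$ and $\Fil_\alpha\KK K$, where $\alpha$
runs over an ordered set $\II$. His main result \cite[6.4, Theorem~2]{Z} is
that the reciprocity map $\Theta$ satisfies
\[
\Theta(\Fil_\alpha\KK K)=\Gal(L/K)^\alpha .
\]
The proof in \cite{Z}, the only one known to us, finds topological generators
of the filtration, follows them through the norm maps of unramified, constant
and ferociously ramified extensions, and ends with an induction on $[L:K]$.

In this article we prove the theorem, for all $K$ of characteristic $p$ with
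quasi-finite last residue field and all $\alpha\in\II$, without these three
steps. The point is that, once $k$ is replaced by its perfection, every
character of $p$-power order is a sum of characters attached to Witt vectors
$(y,0,\dots,0)$ of length $m+1$, where the first coordinate of the valuation
$\bv(y)$ is prime to $p$. Such a character comes from the one-dimensional
field $F((1/y))$, so its ramification jump is $-p^m\bv(y)$. A residue
computation gives the same jump on $\KK K$. Summands with different $m$ have
different jumps and cannot cancel.

The ramification groups are recalled in \S1, the argument just described is
\S2, and the theorem is deduced in \S3. No result of \cite{Z} is used.

Two points in \cite{Z} need correction (we refer to the arXiv text). First,
the definitions must allow for wild ramification in the residue extension, or
the theorem fails; see 1.3. Second, the equality of norm groups
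\cite[6.4, Theorem~1]{Z}, from which the theorem is derived there, is false
as stated. In \S4 we give a counterexample and show that it does hold up to
closure.

Computing conductors through Witt vectors and residues goes back to Schmid and
Witt (see \cite{T}). It has been applied to the usual filtration of $K_2$ by
Brylinski \cite{B} and M.~Schmidt \cite{Sch}. The reduction of
Artin--Schreier equations by extracting roots of constants is Epp's \cite{E};
it is used in \cite[\S2]{Z} to find the rank one jumps in degree $p$.
Abrashkin \cite{A1} described the ramification subgroups explicitly modulo
third commutators. What is added here is the decomposition of
Proposition~2.1 and its use to compare the two filtrations.

\section*{\S0. Notation and known facts}

\subsection*{0.1. Fields}
Throughout, $K=F((t))((\pi))$, where $F$ is a quasi-finite field of
characteristic $p$. We call $t$ a first local parameter. The words
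``unramified'' and ``inertia'', the index $e$ and the residue field
$\overline K$ refer to the valuation of rank one. We fix a non-zero element
$\tau$ of the maximal ideal of this valuation, and use it for all finite
extensions of $K$ as well.

\begin{itemize}
\item The \emph{constant subfield} $k$ is the algebraic closure of
$F((\tau))$ in $K$. Since $[k^{1/p}:k]=p$, the extension $K/k$ is regular.
\item Extensions $lK/K$ with $l/k$ finite are called \emph{constant}. We put
$k_n=k^{1/p^n}$, $K_n=k_nK$ and $K_\infty=\bigcup K_n$.
\item $\Q^2$ is ordered lexicographically, second coordinates being compared
first, and $\Q^2_+=\Q\times\Q_{>0}$.
\item $\bv=(v_1,v_2)$ is the valuation of rank two on the algebraic closure
of $K$. Here $v_2$ is the valuation of rank one with $v_2(\tau)=1$. The map
$v_1$ vanishes on constants, and on units it is a fixed valuation of the
residue field.
\item $K$ is \emph{standard} if $e(K/k)=1$. We then take $\pi\in k$. Every
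constant extension of $K$ is then standard, with the same $t$.
\end{itemize}

\subsection*{0.2. Passing to a standard field}
Epp's theorem \cite{E} says that $lK$ is standard for some finite $l/k$.
Consider the condition
\begin{equation}
K_n \text{ is standard for all large } n. \tag{$*$}
\end{equation}
The following known fact (cf.\ \cite{KZ}) is needed to define the filtration
on $\KK K$. It also shows that $(*)$ is equivalent to the condition so denoted
in \cite[\S5]{Z}, namely that the constants of $K^\ur$ are unramified over
$k$. We prove it by the familiar trace argument of Tate.

\begin{stmt}{Proposition 0.2}
There is an unramified constant extension $\tilde K/K$ such that $\tilde K$
satisfies $(*)$.
\end{stmt}

\begin{proof}
By Epp's theorem there is a finite Galois extension $l/k$ such that $M=lK$
satisfies $(*)$. Let $I$ be the inertia subgroup of $\Gal(M/K)=\Gal(l/k)$, and
put $\tilde K=M^I=l^IK$. Let $t$ be a first parameter common to all $M_n$ with
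$n$ large, and take $z\in l$ with $\sum_{g\in I}gz=1$. The element
\[
\sum_{g\in I}g(z^{1/p^n}t)=t+\sum_{g\in I}(gz)^{1/p^n}(gt-t)
\]
lies in $\tilde K_n$. Since $v_2(gt-t)>0$, it has the same residue as $t$ for
large $n$. So $\tilde K_n$ and $M_n$ have the same residue field, and
$e(M_n/\tilde K_n)=|I|$. As
$e(M_n/\tilde k_n)=e(l_n/\tilde k_n)\le|I|$, the field $\tilde K_n$ is
standard.
\end{proof}

\subsection*{0.3. $K$-groups and class field theory}
The group $\KK K=K_2K/\bigcap_r rK_2K$ carries its usual topology
\cite[\S6]{HLF}. The subgroups $V\KK K$ and $U(1)\KK K$ are generated by the
symbols $\{u,x\}$ with $\bv(u-1)>0$ and $v_2(u-1)>0$ respectively. For
$A\subset V\KK K$, the intersection of the open subgroups of $V\KK K$
containing $A$ is written $\Cl A$.

Norm maps satisfy the projection formula, preserve $U(1)$, and commute with
the tame symbol $\partial\colon K_2K\to\overline K{}^*$ \cite{K1}. The image of
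$\ker\partial$ in $\KK K$ is $U(1)\KK K+\{t,F^*\}$, because $K_2F((t))$ is the
sum of $\{t,F^*\}$ and a divisible group (cf.\ \cite{Kn}).

For $y\in K$ and $m\ge0$, let $\chi_{y,m}$ be the character of
$\Gal(K^\sep/K)$ with values in $p^{-m-1}\Z/\Z$ attached to
$(y,0,\dots,0)\in W_{m+1}(K)$. We have
\[
\chi_{y^p,m}=\chi_{y,m},\qquad p\chi_{y,m+1}=\chi_{y,m},
\]
and $y\mapsto\chi_{y,0}$ is an additive map onto the characters killed by $p$.

We use the following facts of class field theory, see \cite{P,K1,AJ} and
\cite[\S\S5,~7]{HLF}. As in \cite{Z}, this theory is taken as known for
quasi-finite $F$; cf.\ \cite{K2,F}.

\begin{itemize}
\item[(R1)] For $L/K$ finite abelian, $\Theta\colon\KK K\to\Gal(L/K)$ is
surjective, its kernel is the open subgroup $N_{L/K}\KK L$, and these maps are
compatible as $L$ varies. In particular $\Theta(\Cl A)=\Theta(A)$. We write
$\chi(a)$ for $\chi(\Theta(a))$.
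\item[(R2)] For any finite $E/K$ and $b\in\KK E$, the automorphism
$\Theta(N_{E/K}b)$ is the restriction of $\Theta(b)$.
\item[(R3)] On unramified extensions, $\Theta$ is $\partial$ followed by the
reciprocity map of $\overline K$.
\item[(R4)] Let hats denote arbitrary liftings to $W_{m+1}(F)((t))((\pi))$.
Then
\[
\chi_{y,m}(\{a,b\})=\pm\,p^{-m-1}\tr\res\Bigl(\hat y^{\,p^m}\,
\frac{d\hat a}{\hat a}\wedge\frac{d\hat b}{\hat b}\Bigr).
\]
Here $\res\bigl(f\frac{dt}t\wedge\frac{d\pi}\pi\bigr)$ is the constant term of
$f$, the sign is a fixed convention, and $\tr$ is the projection onto
$W_{m+1}(F)/\wp W_{m+1}(F)=\Z/p^{m+1}$ (the trace, if $F$ is finite).
\end{itemize}
Formula (R4) is Parshin's definition of the $p$-part of $\Theta$. We fix
$\eta\in F$ with $\tr\eta\ne0$.

\section*{\S1. Ramification groups}

\subsection*{1.1. Definitions}
Let $L/K$ be a finite Galois extension with group $G$. Choose $l$ so large
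that $K'=lK$ and $L'=lL$ are both standard with constant subfield $l$. Put
$G'=\Gal(L'/K')\subset G$, and let $s$ be a first parameter of $L'$. The
fields $K'$ and $L'$ have a common prime and the same last residue field. So
their first parameters satisfy $\bv(t)=|G'|\,\bv(s)$, and $s$ generates the
valuation ring of $\bv$ in $L'$ over that in $K'$. Hence
\[
h(g)=\bv(gs/s-1),\qquad g\in G',
\]
depends neither on $s$ nor on $l$. If $g$ has $p$-power order, then $h(g)>0$.
For $\gamma>0$ in $\Q^2$ put
\[
G_\gamma=\{g\in G'\mid h(g)\ge\gamma\},\qquad
\Phi_{L/K}(\gamma)=\int_0^\gamma|G_x|\,dx=\sum_{g\in G'}\min(\gamma,h(g)).
\]
The function $\Phi_{L/K}$ induces an increasing bijection of $\Q^2_+$.

The set $\II$ consists of $\Q^2_+$ and the symbols $-1$, $0$, $(\bc,i)$,
$(\bc,\infty)$, $(\bi,i)$, $\infty$, where $i\in\Q_{>0}$. The symbols
$-1<0<(\bc,i)<(\bc,\infty)$ come first, $(\bi,i)$ stands just before the line
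$\Q\times\{i\}$, and $\infty$ comes last. We put $G_{-1}=G$ and $G_\infty=1$,
let $G_0$ be the inertia subgroup, and set
\[
G_{\bi,i}=\bigcup_{j\in\Q}G_{(j,i)},\qquad
G_{\bc,\infty}=\bigcup_{\gamma\in\Q^2_+}G_\gamma .
\]
The last group is the inertia subgroup of $L'/K'$. It is a $p$-group with
fixed field $L\cap K^\ur k^\sep$. Thus
$G_0/G_{\bc,\infty}=\Gal(\kappa_L/\kappa_K)$, where $\kappa_K$ is the field of
constants in $K^\ur$. Classical ramification theory applies to
$\kappa_L/\kappa_K$. Let $G_{\bc,i}$ be the preimage in $G_0$ of its $i$th
lower ramification group, and let $\varphi$ be its Herbrand function.

Extend $\Phi_{L/K}$ to $\II$ as follows. It fixes $-1$, $0$, $(\bc,\infty)$
and $\infty$. It sends $(\bc,i)$ to $(\bc,\varphi(i))$, and it sends $(\bi,i)$
to $(\bi,i')$ if it maps $\Q\times\{i\}$ onto $\Q\times\{i'\}$. The upper
numbering is given by $G^{\Phi_{L/K}(\alpha)}=G_\alpha$.

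\subsection*{1.2. Subgroups, quotients and base change}

\begin{stmt}{Proposition 1.2}
{\upshape(1)} Let $H$ be a normal subgroup of $G$ and $M=L^H$. Then
$\Phi_{L/K}=\Phi_{M/K}\circ\Phi_{L/M}$, and for all $\alpha\in\II$ we have
$H_\alpha=H\cap G_\alpha$ and $(G/H)^\alpha=G^\alpha H/H$.

{\upshape(2)} We have $\Gal(LE/E)^\alpha=G^\alpha$ if $\alpha\in\Q^2_+$ and
$E/K$ is constant. The same holds if $\alpha=(\bc,i)$ and either $E/K$ is
unramified or $E=K_n$.
\end{stmt}

\begin{proof}
Part (2) and the formula for $H_\alpha$ are immediate from the definitions.
(For $E=K_n$, a power of Frobenius identifies $\kappa_{LE}/\kappa_E$ with
$\kappa_L/\kappa_K$.)

The rest is Herbrand's argument. The proof of \cite[Ch.~IV, Prop.~3]{S} uses
only that the valuation rings of $L'$ and $lM$ are monogenic. Applied to the
generators $s$ and $N_{L'/lM}s$, it gives
$h(\sigma)=\sum_{g\mapsto\sigma}h(g)$ for $\sigma\in\Gal(lM/K')$. Choose
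$g\in G'$ above $\sigma$ with $h(g)$ maximal. Then
$h(gg')=\min(h(g),h(g'))$ for $g'\in H\cap G'$. Therefore
\[
h(\sigma)=\Phi_{L/M}(h(g)),\qquad
\sum_{g'\in H\cap G'}\min(\gamma,h(gg'))=\min(\Phi_{L/M}(\gamma),h(\sigma)).
\]
The first identity gives $G_\gamma H/H=(G/H)_{\Phi_{L/M}(\gamma)}$. The
second, summed over $\sigma$, gives the formula for $\Phi_{L/K}$. Taking
unions we obtain the indices $(\bi,i)$ and $(\bc,\infty)$. The remaining cases
are classical.
\end{proof}

\subsection*{1.3. Comparison with the original definitions}
The groups $G_\alpha$ are those of \cite[\S\S1,~3]{Z}, with two auxiliary
choices made definite: $s$ is a local parameter, and the unramified base change
used for $(\bc,i)$ is maximal. On the indices $(\bc,i)$ we have normalized
$\Phi$ as it is used in the proofs of \cite[Props.~1.3.3, 6.3]{Z}.

On $\Q^2_+$, the function $\Phi$ is defined in \cite{Z} by the integral above,
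but the integral is then evaluated without the jumps of the form $(j,0)$. We
keep these jumps, as Abrashkin does \cite[3.3]{A2}. The two readings agree
when no such jump with $j>0$ occurs. The following example shows that only
ours is possible in general.

Let $\tau=\pi$, $\bv(t)=(1,0)$, and $L=K(x,z)$, where
$x^p-x=\pi^{-1}t^{-1}$ and $z^p-z=t^{-1}$. The upper jump of $K(x)/K$ is
$(1,1)$, by Proposition~2.2 below. The non-trivial elements of
$G_0=\Gal(L/K(z))$ have a common value $h\in\Q^2_+$, and Proposition~1.2 gives
\[
(1,1)=\Phi_{L/K}(h)=ph+\sum_{g\notin G_0}h(g)>ph .
\]
If the last sum were dropped, $\Gal(L/K)^{(1,1)}$ would be trivial while
$\Gal(K(x)/K)^{(1,1)}$ is not. No subgroup of $\KK K$ could map onto both.

\section*{\S2. Generic characters and the subgroups $S_\alpha$}

In this section $K$ satisfies $(*)$, $t$ is a first parameter of the fields
$K_n$ with $n$ large, and $\alpha\in\Q^2_+$. Following \cite[\S4]{Z}, put
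\begin{gather*}
Q_\alpha=\bigl\langle\{c,u\}\bigm|c\in k^*,\ u\in K,\
\bv(u-1)\ge\alpha\bigr\rangle,\\
S_\alpha=S_{\alpha,K}=\Cl\,\{a\in U(1)\KK K\mid
p^na\in Q_{p^n\alpha}\text{ for some }n\ge0\}.
\end{gather*}
The set in braces is a group, since $pQ_\alpha\subset Q_{p\alpha}$.

All the fields $K_n$ have the same absolute Galois group, so $\chi_{y,m}$ is a
character of $\Gal(K^\sep/K)$ for every $y\in K_\infty$. We say that a
character vanishes on $G^\alpha$ if it does so for some finite Galois group
$G$ through which it factors. By Proposition~1.2 the choice of $G$ is
irrelevant.

Call $y\in K_\infty^*$ \emph{generic} if the integer $v_1(y)/v_1(t)$ is prime
to $p$. We then call $\chi_{y,m}$ a generic character of \emph{level} $m$ and
\emph{weight} $-p^m\bv(y)$. Looking at the first coordinate, we see that
\emph{generic characters of different levels have different weights}.

\begin{stmt}{Proposition 2.1}
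A character $\chi$ killed by $p^{m+1}$ is a finite sum of generic characters
of levels $\le m$, with at most one summand of weight $\ge\alpha$ in each
level.
\end{stmt}

\begin{proof}
Write $p^m\chi=\chi_{y,0}$. Let $K_r$ be standard, with prime $\pi\in k_r$.
Put $w=\pi^{-1/p^d}t$, with $d$ so large that $-p^m\bv(w)<\alpha$. Expand $y$
in powers of $\pi$ and $t$, and sort the terms by the power of $p$ dividing
the exponent of $t$. For any $n$ this gives
\[
y=y_0+y_1^p+\dots+y_{n-1}^{p^{n-1}}+z^{p^n},\qquad y_i,\,z\in K_{r+n},
\]
where the $y_i$ involve only exponents of $t$ prime to $p$, and
$p^nv_2(z)\ge v_2(y)$. Since $v_2(w)<0$, we can take $n$ so large that
$v_2(z)>v_2(w)$. Put
\[
y'=y_0+\dots+y_{n-1}-w,\qquad y''=z+w .
\]
Then $y'$ is generic or zero, $\chi_{y'',m}$ is generic of weight $<\alpha$,
and $\chi_{y,0}=\chi_{y',0}+\chi_{y'',0}$. So
$\chi-\chi_{y',m}-\chi_{y'',m}$ is killed by $p^m$, and we finish by induction
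on $m$.
\end{proof}

\begin{stmt}{Proposition 2.2}
A generic character of weight $\gamma$ vanishes on $G^\alpha$ if and only if
$\alpha>\gamma$.
\end{stmt}

\begin{proof}
Let the character be $\chi_{y,m}$, and let $v_1(y)=jv_1(t)$. By
Proposition~1.2(2) we may assume that $K$ is standard and contains $y$. If
$v_2(y)\ge0$, the character is unramified and $\alpha>\gamma$, so the claim
holds.

Let $v_2(y)<0$, so that $K$ contains the local field $E_0=F((1/y))$. Over
$E_0$ the vector $(y,0,\dots,0)$ defines a totally ramified cyclic extension
$E$ of degree $q=p^{m+1}$. By Schmid's classical formula (see \cite{G,T}), its
last upper jump is $p^m$. In other words, if $x$ is a prime of $E$ and $b$ is
the last lower jump, then
\[
\frac1q\sum_{g\in\Gal(E/E_0)}\min\bigl(b,\,v_E(gx/x-1)\bigr)=p^m .
\]

Our character is a faithful character of $G=\Gal(L/K)$, where $L=EK$. Use the
notation of 1.1. We have $\bv(x)=-\bv(y)/q$ and $p\nmid j$, so $|G'|\ge q$.
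Hence $G'=G=\Gal(E/E_0)$ and $v_1(x)=-jv_1(s)$. Principal units of $L'$ are
$j$th powers, so we can choose $s$ with $x=cs^{-j}$, $c\in l$. Then
$gx/x=(gs/s)^{-j}$, and
\[
h(g)=\bv(gx/x-1)=v_E(gx/x-1)\,\bv(x).
\]
Thus the last upper jump of $L/K$ is
$\Phi_{L/K}(b\,\bv(x))=qp^m\bv(x)=\gamma$.
\end{proof}

\begin{stmt}{Proposition 2.3}
A generic character of weight $\gamma$ vanishes on $S_\alpha$ if and only if
$\alpha>\gamma$.
\end{stmt}

\begin{proof}
Let the character be $\chi_{y,m}$, and let $v_1(y)=jv_1(t)$. Choose a standard
$K_r$ containing $y$, with prime $\pi\in k_r$. Put $q=p^r$ and $N=N_{K_r/K}$.

Suppose that $\alpha>\gamma$. A generator $\{c,u\}$ of $Q_\alpha$ equals
$N\{c^{1/q},u\}$. By (R2) we may evaluate $\chi_{y,m}$ on it by applying (R4)
in $K_r$. Lift all series termwise by Teichm\"uller representatives. The
logarithmic differential of the lifting of $c^{1/q}$ is $f\,d\pi/\pi$ with
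$f\in W_{m+1}(F)[[\pi]]$. So we need the constant term of
\begin{equation}\label{ct}
f\cdot\hat y^{\,p^m}\cdot\frac t{\hat u}\frac{\partial\hat u}{\partial t}.
\end{equation}
The monomials occurring in the three factors have valuations $\ge0$,
$\ge-\gamma$ and $\ge\alpha$ respectively. The constant term is therefore
zero, and $\chi_{y,m}$ vanishes on $Q_\alpha$. For the same reason
$\chi_{y,m+n}$, which has weight $p^n\gamma$, vanishes on $Q_{p^n\alpha}$. So
$p^na\in Q_{p^n\alpha}$ implies
\[
\chi_{y,m}(a)=\chi_{y,m+n}(p^na)=0 .
\]
By (R1), $\chi_{y,m}$ vanishes on $S_\alpha$.

Suppose that $\alpha\le\gamma$. Put $u=(1+\eta/y)^{p^m}$ and
$a=N\{\pi,u\}\in U(1)\KK K$. Since $\bv(u-1)=\gamma$, we have
$qa=\{\pi^q,u^q\}\in Q_{q\alpha}$, so $a\in S_\alpha$. On the other hand,
\[
\chi_{y,m}(a)=\chi_{y,0}(\{\pi,1+\eta/y\})=\pm\frac{j\tr\eta}p\ne0,
\]
because for this symbol, in level $0$, the series \eqref{ct} has leading term
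$-j\eta$.
\end{proof}

\begin{stmt}{Corollary 2.4}
For a finite abelian extension of $K$ with group $G$, we have
$\Theta(S_\alpha)=G^\alpha$.
\end{stmt}

\begin{proof}
Both sides are $p$-groups, as $U(1)\KK K$ is divisible by every other prime.
So it suffices to show that a character $\chi$ of $p$-power order vanishes on
both or on neither. Decompose $\chi$ by Proposition~2.1, and apply
Propositions~2.2 and~2.3 to the summands.

If all weights are $<\alpha$, then $\chi$ vanishes on both. Otherwise the
largest weight $\gamma\ge\alpha$ occurs just once, since different levels have
different weights. The summand of weight $\gamma$ is non-zero on
$G^\gamma\subset G^\alpha$ and on $S_\gamma\subset S_\alpha$, while the other
summands vanish on $G^\gamma$ and $S_\gamma$. So $\chi$ vanishes on neither.
\end{proof}

\section*{\S3. The filtration of $\KK K$ and the main theorem}

\subsection*{3.1. The filtration}
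Now let $K$ be arbitrary. Choose $\tilde K$ as in Proposition~0.2, with
$\tilde K=K$ if $K$ satisfies $(*)$, and choose $n$ such that $\tilde K_n$ is
standard. The subgroups $\Fil_\alpha=\Fil_\alpha\KK K$ of \cite[6.1]{Z} are
the following.

\begin{itemize}
\item $\Fil_{-1}=\KK K$, \ $\Fil_0=U(1)\KK K+\{t,F^*\}$, \ $\Fil_\infty=0$.
\item $\Fil_\alpha=N_{\tilde K/K}S_{\alpha,\tilde K}$ for $\alpha\in\Q^2_+$.
\item $\Fil_{\bi,i}=\Cl\bigcup_{j}\Fil_{(j,i)}$ and
$\Fil_{\bc,\infty}=\Cl\bigcup_{\alpha\in\Q^2_+}\Fil_\alpha$.
\item $\Fil_{\bc,i}=\Fil_{\bc,\infty}+\{t,U_k(i)\}$ if $K$ is standard, where
$U_k(i)=\{u\in k\mid v_k(u-1)\ge i\}$. In general,
$\Fil_{\bc,i}=N_{\tilde K_n/K}\Fil_{\bc,i}\KK\tilde K_n$.
\end{itemize}

The theorem holds for every such choice of $\tilde K$ and $n$. In \cite{Z} the
unramified extension $\tilde K/K$ is not required to be constant. Some
restriction is necessary: in the example of 1.3, the choice $\tilde K=K(z)$
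would move the jump of $\Theta(\Fil_\alpha)$ from $(1,1)$ to $ph$.

\subsection*{3.2. Main theorem}

\begin{stmt}{Theorem}
Let $K$ be a two-dimensional local field of characteristic $p$ with
quasi-finite last residue field, and let $G$ be the Galois group of a finite
abelian extension $L/K$. Then
\[
\Theta(\Fil_\alpha\KK K)=G^\alpha\qquad\text{for every }\alpha\in\II .
\]
\end{stmt}

\begin{proof}
The cases $\alpha=-1$ and $\alpha=\infty$ are clear.

1. For $\alpha\in\Q^2_+$, by (R2), Corollary~2.4 and Proposition~1.2(2),
\[
\Theta(N_{\tilde K/K}S_{\alpha,\tilde K})
=\Gal(L\tilde K/\tilde K)^\alpha=G^\alpha .
\]
The cases $(\bi,i)$ and $(\bc,\infty)$ follow by taking unions, since
$\Theta(\Cl A)=\Theta(A)$.

2. Let $\alpha=(\bc,i)$. By (R2) and Proposition~1.2(2) we may assume that $K$
is standard. Both sides are $p$-groups containing $G^{\bc,\infty}$. So it
suffices to test them against characters $\chi$ of $p$-power order which
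factor through $\Gal(K^\ur k^\sep/K)$.

The restriction of $\chi$ to
$I=\Gal(K^\ur k^\sep/K^\ur)=\Gal(k^\sep/k^\ur)$ is invariant under conjugation
by $\Gal(k^\sep/k)\simeq I\rtimes\widehat\Z$. It therefore extends to a
character $\lambda$ of $\Gal(k^\sep/k)$ of $p$-power order, and $\chi-\lambda$
is unramified. For $u\in U_k(i)$ we obtain
\[
\chi(\{t,u\})=\lambda(\{t,u\})=\pm\lambda(\theta_k(u)),
\]
where $\theta_k$ is the reciprocity map of $k$. The first equality follows
from (R3). For the second, $\lambda$ is a sum of characters $\chi_{c,m}$ with
$c\in k$, and for these (R4) becomes Witt's formula for $\theta_k$. By the
classical theorem \cite[Ch.~XV, \S2]{S}, $\lambda$ vanishes on
$\theta_k(U_k(i))$ exactly when it vanishes on the $i$th upper ramification
group, that is, when $\chi$ vanishes on $G^{\bc,i}$.

3. Let $\alpha=0$. The group $\Fil_0$ is the image of $\ker\partial$, and
$\Theta(\ker\partial)\subset G_0$ by (R3). Conversely, let $a\in K_2K$ and
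$\Theta(a)\in G_0$. By (R3), $\partial a$ is a norm from the separable part of
$\overline L/\overline K$. It is then a norm from $\overline L$, because the
norm map of a purely inseparable extension of one-dimensional local fields is
onto. So $\partial a=\partial N_{L/K}b$ for some $b\in K_2L$, and
$\Theta(a)=\Theta(a-N_{L/K}b)\in\Theta(\ker\partial)$.
\end{proof}

\section*{\S4. Behavior of the filtration under the norm map}

This section is not needed for the theorem. Let $L/K$ be finite abelian with
group $G$, let $\alpha\in\II$ and $\beta=\Phi_{L/K}(\alpha)$, and put
\[
A=N_{L/K}\Fil_\alpha\KK L,\qquad B=\Fil_\beta\KK K\cap N_{L/K}\KK L .
\]
Theorem~1 of \cite[6.4]{Z} asserts that $A=B$ and that this group has index
$|G_\alpha|$ in $\Fil_\beta\KK K$.

\subsection*{4.1. Equality up to closure}

\begin{stmt}{Corollary 4.1}
The index of $B$ in $\Fil_\beta\KK K$ is $|G_\alpha|$. The groups $A$ and $B$
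have the same closure in the topology defined by the norm subgroups of finite
abelian extensions of $K$.
\end{stmt}

\begin{proof}
By the theorem, $\Fil_\beta\KK K/B\simeq G^\beta=G_\alpha$. Let $M/K$ be a
finite abelian extension containing $L$, and put $\Gamma=\Gal(M/K)$ and
$H=\Gal(M/L)$. By the theorem and (R2), the images of $A$ and $B$ in $\Gamma$
are $H^\alpha$ and $H\cap\Gamma^\beta$. These coincide by
Proposition~1.2(1).
\end{proof}

\subsection*{4.2. An example with $A\ne B$}
In \cite{Z} the passage from density to equality rests on the claim that the
norm commutes with $\Cl$ (Proposition~0.4.4 there). We show that equality can
fail, for any $F$.

Let $L=F((s))((\pi))$ and $K=F((t))((\pi))$, where $t=s^p-\pi^{p-1}s$,
$\tau=\pi$ and $\bv(t)=(1,0)$. The group $G$ is generated by
$g\colon s\mapsto s+\pi$, and $h(g)=(-1/p,1)$. Take $\alpha=(0,7/4)$. Then
$G_\alpha=1$, so $B=S_{\beta,K}$, and the second coordinate of $\beta$ is
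$p+3/4$. (The corrections of 1.3 and 3.1 play no role here.) Put
\[
x_r=\pi^{p+1}t^{-p^r},\qquad y_r=\eta/x_r,\qquad
a=\Bigl\{t,\ \prod_{r\ge1}(1-x_r)^{p^r}\Bigr\}.
\]
By the Steinberg relation,
$p^r\{t,1-x_r\}=(p+1)\{\pi,1-x_r\}\in Q_\beta$. Hence $a\in S_{\beta,K}$. When
$\chi_{y_r,r}(a)$ is computed by (R4), only the $r$th factor contributes, and
$\chi_{y_r,r}(a)=\pm(\tr\eta)/p\ne0$ for every $r$.

Now let $b\in S_{\alpha,L}$. In $L$ we have $y_r=z_r(1-\varepsilon^{p^r})$,
where $z_r=\eta\pi^{-p-1}s^{p^{r+1}}$ and $\varepsilon=(\pi/s)^{p-1}$. By (R2)
and (R4),
\[
\chi_{y_r,r}(N_{L/K}b)=\sum_{\nu=0}^{p^r}(-1)^\nu\binom{p^r}\nu\,
\chi_{z_r\varepsilon^\nu,\,r}(b).
\]
In the term $\nu=0$ we may replace $z_r$ by its $p^{r+1}$th root. This gives a
generic character whose weight has second coordinate $(p+1)/p<7/4$, so the
term vanishes by Proposition~2.3. The terms with $\nu\ge4$ vanish because
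$v_2(z_r\varepsilon^\nu)>0$. For $1\le\nu\le3$ the binomial coefficient is
divisible by $p^{r-1}$, so the term is a multiple of
$\chi_{z_r\varepsilon^\nu,1}(b)$. By (R4), this value is read off from the
coefficient of $\pi^is^j$ in a fixed element of $W_2(F)((s))((\pi))$, where
$i$ does not depend on $r$ and $j\to-\infty$ as $r\to\infty$. It is zero for
large $r$.

Thus $\chi_{y_r,r}(N_{L/K}b)=0$ for large $r$. It follows that $a$ lies in $B$
but not in $A$.

\end{document}
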